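\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Kb{\overline K}
\def\re{\mathop{\rm Re}}
\def\const{{\rm const}}

\begin{document}

\title{The complete list of universes with exact eigensolutions of the
cosmological Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Friedmann equation, read as a Schr\"odinger equation for a particle of
mass $m$, has oscillating eigensolutions which in a few models are classical
special functions. We find all the models with this property. We allow any
finite number of fluids with arbitrary real barotropic indices, and any
formula built by quadratures from hypergeometric or confluent hypergeometric
functions of algebraic arguments. Three explicit families are solvable for
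every $m$. Every other model is solvable for at most countably many masses.
For a positive cosmological constant and standard matter other than pure
radiation, there is no exceptional mass at all.
\end{abstract}

\noindent Key--words: cosmology, Schr\"odinger equation, exact solutions,
differential Galois theory.

\medskip
\noindent PACS: 98.80.Qc, 03.65.Ge, 02.30.Hq

\section{Introduction}

The pencil beam surveys of Broadhurst {\it et al.} (1990) showed peaks in the
galaxy counts about $128h^{-1}$Mpc apart. Capozziello, Feoli \& Lambiase
(1998, hereafter CFL) proposed a quantum origin for this pattern. They
quantized the Friedmann equation in the manner of Rosen (1993) and obtained
oscillating eigensolutions for radiation, for dust with $\Lambda=0$, and for
vacuum energy. These solutions are Bessel, Laguerre and parabolic cylinder
functions. For dust with a cosmological constant they appealed to Bessel
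asymptotics, without giving a solution.

Later work has enlarged the collection of examples. With dust, $\Lambda$ and
some further fluids the equation is a biconfluent Heun equation (Vieira \&
Bezerra 2015, Vieira {\it et al.} 2018, Gouba 2021). This does not decide
whether classical functions suffice, because Heun functions sometimes reduce
to them in hidden ways. The inverse square root potential, for instance, is
solved by a combination of two Hermite functions (Ishkhanyan 2015).

The available classifications do not settle the question either. The
Bose--Natanzon method assumes a single special function and a change of
variable independent of the energy (see Derezi\'nski \& Wrochna 2010).
Solutions by quadratures alone have been studied for Heun equations, Laurent
polynomial potentials and some Hill equations (Duval \& Loday--Richaud 1992,
Acosta--Hum\'anez {\it et al.} 2020, Chiang \& Yu 2016). The closest result
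is that of Combot (2016). He admits general combinations of hypergeometric
functions and classifies the {\it rational} potentials which are solvable at
{\it every} energy. In cosmology the potential contains arbitrary real
powers, and the energy is fixed by the curvature.

Here we give the classification for all finite mixtures of fluids with
constant barotropic indices (Theorem 1). Nothing is assumed about the number
of special functions in the formula, or about the way in which their
arguments and parameters depend on the mass. For $\Lambda>0$ and standard
matter we obtain a stronger statement, valid at each single value of the
parameters (Theorem 2). The solvable equations in our list are, in other
variables, known in quantum mechanics. What is new is the proof that there
are no others.

Sec.~2 sets up the equation and defines solvability. Sec.~3 states the
results, develops the general argument and then treats the special cases.
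The consequences are discussed in Sec.~4.

\section{The Schr\"odinger equation for a mixture of fluids}

We set the speed of light and $\hbar$ equal to one and fix a unit of length.
A fluid with $p_j=(\gamma_j-1)\rho_j$ has density $\rho_j=A_ja^{-3\gamma_j}$,
so that the Friedmann equation is
\begin{equation}\label{Q}
\dot a^2=Q(a)=\frac{8\pi G}{3}\sum_jA_ja^{2-3\gamma_j}+\frac{\Lambda}{3}a^2-k\,.
\end{equation}
The replacement $m\dot a\to-i\,d/da$ gives the stationary equation of CFL,
\begin{equation}\label{CSE}
\frac{d^2\psi}{da^2}+m^2Q(a)\psi=0\,.
\end{equation}
The energy is $E=-mk/2$, and we let $k$ be any real number. We count the
curvature as a component with $\gamma=2/3$, and $\Lambda$ as one with
$\gamma=0$. Putting $a=e^x$ and $\psi=e^{x/2}\phi$, and collecting equal
powers, we get
\begin{equation}\label{L}
\phi''+\left[m^2P(x)-\nu^2\right]\phi=0\,,\qquad
P=a^2Q=\sum_jb_je^{\lambda_jx}\,,
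\end{equation}
where $\lambda_j=4-3\gamma_j$ and $\nu=1/2$. We shall study Eq.~(\ref{L}) for
arbitrary distinct real $\lambda_j$, real $b_j\ne0$ and $\nu\ge0$. All its
solutions are entire in $x$.

Let $\Gamma$ be the set of rational combinations of $1$ and the $\lambda_j$.
An {\it exponential sum} is a finite sum $\sum c_\omega e^{\omega x}$ with
$\omega\in\Gamma$ and $c_\omega\in\C$. Let $K$ be the field of quotients of
such sums. Its algebraic closure $\Kb$ consists of the algebraic functions of
the scale factor and of the densities.

\medskip
\noindent{\bf Definition.} Adjoin to $\Kb$ finitely many functions $w(f)$,
$w'(f)$, where $f\in\Kb$ and $w$ solves a Gauss hypergeometric equation or a
Whittaker equation
\begin{equation}\label{W}
\frac{d^2w}{d\zeta^2}+V(\zeta)w=0\,,\qquad
V=-\frac14+\frac{\kappa}{\zeta}+\frac{1/4-\mu^2}{\zeta^2}\,,
\end{equation}
with any complex parameters. Eq.~(\ref{L}) is {\it solvable} if a nonzero
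solution is obtained from this field by finitely many algebraic operations,
exponentiations and integrations.

\medskip
This covers the Bessel, Airy, Coulomb, Laguerre, Hermite and Legendre
functions. Finally, $C_0$ denotes the countable field of complex numbers
algebraic over $\Q(b_j,\lambda_j,\nu)$.

\section{The exact eigensolutions}

\begin{theorem}
The following statements about Eq.~(\ref{L}) are equivalent.
\begin{enumerate}
\item[(a)] It is solvable for every $m\neq0$.
\item[(b)] It is solvable for one $m\notin C_0$.
\item[(c)] For some real $\omega\ne0$, with $y=e^{\omega x}$, the function
$P$ has one of the forms
\[
\begin{array}{lll}
{\rm A.}& c_0+c_1y+c_2y^2\,;&\\[1mm]
{\rm B.}& y^2\left[c_1(y+\delta)^{n-2}+c_2(y+\delta)^{2n-2}\right],&
2\nu=|\omega|,\quad n=2,3,\dots;\\[1mm]
{\rm C.}& c_1y^3+c_2y^4\,,& 2\nu=s|\omega|,\quad s=2\mbox{ or }5\,.
\end{array}
\]
\end{enumerate}
\end{theorem}

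Take $\nu=1/2$ and $0\le\gamma_j\le2$, that is $-2\le\lambda_j\le4$. Apart
from monomials, type B then consists of the polynomials $Q$ of degree at most
two. Type C has $\omega=\pm1/2$ or $\pm1/5$. The densities therefore drop out
of the criterion.

\begin{corollary}
Let $0\le\gamma_j\le2$. Eq.~(\ref{CSE}) is solvable for every mass if the
indices of the components present all lie in one of the sets
\[
\left\{\tfrac43,\ \tfrac43-t,\ \tfrac43-2t\right\}\ (t\mbox{ real}),\qquad
\left\{0,\tfrac13,\tfrac23\right\},
\]
\[
\left\{\tfrac23,\tfrac56\right\},\qquad
\left\{\tfrac{16}{15},\tfrac{17}{15}\right\},\qquad
\left\{\tfrac{23}{15},\tfrac85\right\},\qquad
\left\{\tfrac{11}6,2\right\}.
\]
Otherwise it is solvable for at most countably many masses.
\end{corollary}

\begin{theorem}
Let $\Lambda>0$, let $k$ be real, and let the fluids have $A_j>0$ and
$2/3\le\gamma_j\le2$. If some $\gamma_j$ is different from $2/3$ and $4/3$,
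then Eq.~(\ref{CSE}) is not solvable for any $m>0$.
\end{theorem}

\subsection{General considerations}

A constant $P$ is of type A. Otherwise, changing $x$ into $-x$ if necessary,
we may assume that the largest exponent $\lambda$ of $P$ is positive. We use
three classical facts.

\medskip
\noindent(F1) Each branch of a nonzero element of $\Kb$ is holomorphic in a
right half--plane. As $\re x\to+\infty$ it is uniformly asymptotic to some
$ce^{\omega x}$ with $c\ne0$, $\omega\in\Gamma$. The same holds on the left.
Indeed, the discriminant and the leading coefficient of its equation have no
zeros for large $|\re x|$, and Newton's polygon gives the leading term.

\medskip
\noindent(F2) An entire function algebraic over $K$ is an exponential sum
(Ritt 1929a,b; the exponents lie in $\Gamma$ by (F1)). An exponential sum
without zeros is a monomial, by Hadamard's factorization.

\medskip
\noindent(F3) As $\re x\to+\infty$, the binomial series gives
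\begin{equation}\label{Z}
Z=2im\int\!\sqrt P\,dx=m\,g(x)+m\,g_0x+\const+o(1)\,.
\end{equation}
Here $g$ is an exponential sum with positive exponents, the largest being
$\lambda/2$. Its coefficients and $g_0$ lie in $C_0$. The function
$Y=P^{1/4}\phi$ obeys $Y_{ZZ}=[1/4+O(Z^{-2})]Y$. By the Liouville--Green
theorem (Olver 1974, Chs.~6 and 7), for each integer $q$ Eqs.~(\ref{L}) and
(\ref{W}) have solutions
\begin{equation}\label{LG}
\phi_q\sim P^{-1/4}e^{\mp Z/2}\,,\qquad
w_q\sim e^{\mp\zeta/2}\zeta^{\pm\kappa}\,,
\end{equation}
with upper signs for even $q$. These relations may be differentiated. They
hold when $\arg Z$, respectively $\arg\zeta$, stays in a closed subinterval
of $(q\pi-3\pi/2,\,q\pi+3\pi/2)$. If $P$ has a negative exponent, the same is
true on the left, with a sum $g_-$ in place of $g$. If it has none, all
solutions are $O(e^{C|x|})$ along horizontal rays going to the left.

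\medskip
A solution which decays exponentially along a ray spans a {\it recessive
line}. The use of these lines as invariants is classical (Sibuya 1975). For
Eq.~(\ref{W}), on the Riemann surface of $\log\zeta$, they are the lines
$\ell_q=\C w_q$. We have $\ell_q\ne\ell_{q+1}$, and the monodromy around
$\zeta=0$ shifts $q$ by two.

The first lemma reduces an arbitrary formula to a linear one. It is a
standard argument of differential Galois theory (Kolchin 1968, Singer 1985;
see van der Put \& Singer 2003), which we include for completeness. We write
Gauss equations also in the form $w''+Vw=0$. Then $\chi=f'^{-1/2}w(f)$
satisfies
\begin{equation}\label{J}
\chi''+J\chi=0\,,\qquad J=f'^2V(f)+\tfrac12\{f,x\}\,,
\end{equation}
where $\{f,x\}$ is the Schwarzian derivative. Two equations are called {\it
equivalent} if suitable Wronskian matrices of them differ by an invertible
left factor with entries in $\Kb$.

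\begin{lemma}
If Eq.~(\ref{L}) is solvable, one of the following holds.
\begin{enumerate}
\item[(i)] Some solution has $\phi'/\phi\in\Kb$.
\item[(ii)] Eq.~(\ref{L}) is equivalent to a single equation (\ref{J}) with
Galois group $SL_2$. In particular there are $\alpha,\beta\in\Kb$ such that
\begin{equation}\label{T}
Tw=\alpha\,w(f)+\beta\,w'(f)
\end{equation}
maps the solutions $w$ bijectively onto the solutions $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider Eq.~(\ref{L}) together with the equations (\ref{J}) which occur in
the formula, numbered $i=1,\dots,r$. Their joint Galois group
${\cal G}\subset SL_2^{\,r+1}$ over $\Kb$ is connected. Let
$\pi_0,\pi_1,\dots,\pi_r$ be its projections. If $\pi_0({\cal G})\ne SL_2$,
this group is solvable and fixes a line, which gives (i).

Otherwise $d\pi_0$ maps each ideal $\mathfrak k_i=\ker d\pi_i$, $i\ge1$, onto
$0$ or onto $\mathfrak{sl}_2$. Suppose the image is always $\mathfrak{sl}_2$.
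Then the same is true of $\bigcap\mathfrak k_i$, which contains the iterated
bracket of these ideals. So Eq.~(\ref{L}) keeps the group $SL_2$ after the
special functions have been adjoined, and it has no solution by quadratures
over that field. This contradicts the hypothesis.

Hence $d\pi_0(\mathfrak k_i)=0$ for some $i$. The image of $\cal G$ under
$(\pi_0,\pi_i)$ is then three--dimensional and covers both factors. Since
$SL_2$ is simply connected, it is the graph of an automorphism, necessarily
inner. The quotient of suitable Wronskian matrices is thus invariant under
$\cal G$, and has entries in $\Kb$.
\end{proof}

For rational equations it is known that the exponentials in the solutions fix
the polar parts of $f$ (Debeerst {\it et al.} 2008). Here $f$ may have any
number of sheets, and the next lemma controls them.

\begin{lemma}
In case (ii), $w$ solves a Whittaker equation with
$\kappa=\kappa_0m+\kappa_1$, where $\kappa_0,\kappa_1\in C_0$. Any three
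consecutive lines $\ell_q$ are distinct, and with a suitable sign of
$\sqrt P$ we have $T\ell_q=\C\phi_q$. The function $F=f/m$ equals $g+O(1)$ on
the right. On the left it equals $\pm g_-+O(1)$ if $P$ has a negative
exponent, and is bounded otherwise. Moreover, one of the following holds.
\begin{enumerate}
\item[(1)] The sequence $\ell_q$ is not periodic, and $F=g$ is a monomial.
\item[(2)] It has least period $N\ge3$, and $F=u^{N/2}$, where $u$ is an
exponential sum with coefficients in $C_0$ and $u=g^{2/N}+o(1)$ on the right.
The number $2\mu$ is rational, with denominator $N/\gcd(N,2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\it Growth of $f$.} Relation (\ref{T}) and its inverse persist under
analytic continuation. Along horizontal rays, Eq.~(\ref{L}) has solutions of
doubly exponential growth. By (F1), $Tw$ would be $O(e^{C|x|})$ if $w$ solved
a Gauss equation, or if $f$ were bounded. So $w$ solves Eq.~(\ref{W}), and
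every branch of $f$ is unbounded on the right.

Comparing the norms of the two Wronskian matrices, we find
$|\re f|=|\re mg|+O(|x|)$ on horizontal rays. For one choice of sign,
therefore, $\re(f\mp mg)=O(|x|)$ on a whole interval of heights. By (F1),
\begin{equation}\label{fg}
f=\pm mg+O(1)\quad\mbox{on every branch.}
\end{equation}
The same comparison gives the assertion on the left. Also, $f$ has no pole at
a finite point. Near a pole some $w(f)$ would grow faster than any power,
whereas $\phi$ is entire.

{\it The lines.} If $\ell_q=\ell_{q+2}$, then $w_q$ is an eigenfunction of
the monodromy. Then $w_q'/w_q$ is meromorphic in the plane and, by
(\ref{LG}), bounded at infinity. It is thus rational, which is impossible for
the group $SL_2$. So three consecutive lines are distinct, and a period $N$
is at least $3$. The $j$th power of the monodromy is scalar exactly when $2j$
is a period. Its eigenvalues have ratio $e^{4\pi ij\mu}$, and the assertion
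on $\mu$ follows.

{\it The sheets of $f$.} On one sheet choose the sign of $\sqrt P$ and the
logarithms so that $\log f=\log(mg)+O(1/g)$. Since $T$ preserves decay,
$T\ell_q=\C\phi_q$ for all $q$. Now continue (\ref{T}) along a closed path in
the $x$--plane. The functions $\phi_q$ do not change, while by (\ref{fg})
\[
\log f=\log(mg)+i\pi q'+O(1/g)
\]
for some integer $q'$. Hence $T\ell_{q+q'}=\C\phi_q$ for all $q$, so $q'$ is
zero or a period. If $P$ has a negative exponent, this reasoning also applies
on the left.

Put $h=f$ if there is no period, and $h=f^{2/N}$ otherwise. We have shown
that the branches $h_i$ of $h$ have bounded differences in both
half--planes. The symmetric functions of the differences $h_i-h_j$ are
entire. By (F2) they are exponential sums, and being bounded they are
constant. So $h$ differs by a constant from the mean of its branches, which
is again an exponential sum by (F2).

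If there is no period, $f$ has no zero, since a loop around a zero would give
$q'\ne0$. So $f$ is a monomial, and (\ref{fg}) gives $f=mg$.

If there is a period, $h=(mg)^{2/N}+o(1)$ on the right, because $N>2$. This
fixes the terms of $h$ with nonnegative exponents. The other terms are
absent, or are fixed in the same way by $(\pm mg_-)^{2/N}$. Hence
$h=m^{2/N}u$, with coefficients of $u$ in $C_0$.

{\it The parameter $\kappa$.} Put $\tau=(mg_0+\lambda\kappa)/2$. By (F1),
$f-mg$ has a limit. Dividing (\ref{T}) by $w(f)$ for $w=w_0$ and $w=w_1$, and
using (\ref{Z}) and (\ref{LG}), we get on a horizontal ray
\[
\alpha\mp\left(\tfrac12+o(1)\right)\beta\sim
C_\mp e^{(-\lambda/4\mp\tau)x}\,,\qquad C_\mp\ne0\,.
\]
If $\re\tau\ge0$, subtraction gives $\beta=O(e^{(-\lambda/4+\tau)x})$, and so
$\alpha+\beta/2\sim C_+e^{(-\lambda/4+\tau)x}$. Then $\tau\in\Gamma$ by (F1).
If $\re\tau<0$ we use $\alpha-\beta/2$ instead. Thus
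$\kappa=(2\tau-mg_0)/\lambda$ has the stated form.
\end{proof}

\subsection{Completeness of the list}

In Theorem 1, (a) obviously implies (b). We now prove that (b) implies (c).

\subsubsection{\it The mass as an indeterminate}

The given mass is transcendental over $C_0$. There is therefore a field
embedding of $\C$ into $\overline{\C(m)}$ which fixes $C_0$ and sends this
mass to an indeterminate, again called $m$. Let it act on the coefficients of
exponential sums. It commutes with $d/dx$, because $\Gamma\subset C_0$, and
it extends to a differential embedding of $\Kb$ into $\overline{K(m)}$.

Both alternatives of Lemma 1 are differential identities. In case (i),
$r=\phi'/\phi$ solves
\begin{equation}\label{ric}
r'+r^2+m^2P-\nu^2=0\,.
\end{equation}
In case (ii), an invertible matrix $M$ solves
\begin{equation}\label{gauge}
M'=\begin{pmatrix}0&1\\ \nu^2-m^2P&0\end{pmatrix}M
-M\begin{pmatrix}0&1\\-J&0\end{pmatrix},
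\end{equation}
where
\begin{equation}\label{JF}
J=F'^2\left(-\frac{m^2}4+\frac{\kappa_0m^2+\kappa_1m}{F}
+\frac{1/4-\mu^2}{F^2}\right)+\frac12\{F,x\}\,.
\end{equation}
So we may take $r$, or $M$, algebraic in the indeterminate $m$. By Lemma 2,
the embedding fixes $\kappa_0$, $\kappa_1$ and, up to the choice of its
branch, $F$. In case (2) it also fixes $\mu$. The limits $m\to\infty$ below
are leading terms of formal Puiseux series, so no estimates are needed.

\subsubsection{\it Turning points}

Let $x_0\in\C$ be a zero of $P$ of order $d\ge1$. Put
\[
x=x_0+\epsilon z\,,\qquad \epsilon=m^{-2/(d+2)}\,.
\]
Taylor expansion embeds $K(m)$ into the field of Puiseux series in $\epsilon$
with coefficients algebraic in $z$. This field is algebraically closed, so
the embedding extends to $\overline{K(m)}$. Eq.~(\ref{L}) tends to
\begin{equation}\label{loc}
\phi_{zz}+cz^d\phi=0\,,\qquad c\ne0\,.
\end{equation}
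This is solved by Bessel functions of order $1/(d+2)$. By Liouville's
theorem, Bessel's equation is integrable by quadratures only when its order
is half an odd integer (Watson 1944, Ch.~IV). So no solution of (\ref{loc})
has an algebraic logarithmic derivative.

In case (i), the series $\epsilon r$ cannot begin with a negative power of
$\epsilon$, since its square would be unbalanced in (\ref{ric}). Its term of
order zero would then be such an algebraic logarithmic derivative. Hence $P$
has no zeros. It is a monomial, and so of type A.

In case (ii), suppose that $\epsilon^2J$ has a limit $J_*$. Write
(\ref{gauge}) in the variable $z$. The leading coefficient of $M$ is a
nonzero algebraic matrix which solves the limiting equation. It cannot have
rank one, since its image would give an algebraic logarithmic derivative for
(\ref{loc}). This matrix and its inverse grow at most like powers of $z$, so
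they preserve exponential decay. Consequently:
\begin{equation}\label{count}
\mbox{Eq.~(\ref{loc}) and $\chi_{zz}+J_*\chi=0$ have equally many recessive
lines.}
\end{equation}

These lines are easy to count when $J_*=cz^d+(1/4-\vartheta^2)z^{-2}$ and
$p=2\vartheta/(d+2)$ is rational but not an integer. They are spanned by
\[
\sqrt z\left[I_{-p}(t)-e^{-2\pi iqp}I_p(t)\right],\qquad
t=\const\cdot z^{(d+2)/2},\quad q\in\mathbb Z\,,
\]
so their number is the denominator of $p$. For Eq.~(\ref{loc}) it is $d+2$.

\subsubsection{\it The classical limit}

From now on we are in case (ii). We expand in Puiseux series in $1/m$ with
coefficients in $\Kb$. Eq.~(\ref{ric}) has the formal WKB solution
\[
r=mS-\frac{S'}{2S}+O(1/m)\,,\qquad S^2=-P\,.
\]
By (\ref{gauge}), $M^{-1}(1,r)^T=(\xi,\xi'+r\xi)^T$ for some series
$\xi\neq0$, and $r+\xi'/\xi$ solves the Riccati equation of $J$. With
$\Delta=\xi'/\xi$, this says
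\begin{equation}\label{Delta}
\Delta'+2r\Delta+\Delta^2=m^2P-\nu^2-J\,.
\end{equation}
A logarithmic derivative contains no positive power of $m$. Hence
$J=m^2P+O(m)$.

In case (1) of Lemma 2, Eq.~(\ref{JF}) is a combination of $1$, $F$ and $F^2$
with coefficients independent of $x$. So $P$ is of type A.

In case (2) we obtain $P=F'^2(-1/4+\kappa_0/F)$. If $\kappa_0\ne0$ and $N$ is
odd, this formula shows that $u^{1/2}$ is single--valued, hence an
exponential sum. We then put $v=u^{1/2}$ and $n=N$. In all other cases we put
$v=u$ and $n=N/2$. Thus
\begin{equation}\label{Pv}
F=v^n\,,\qquad P=n^2v'^2\left(\kappa_0v^{n-2}-\tfrac14v^{2n-2}\right).
\end{equation}
When $\kappa_0\ne0$, the number $n\ge2$ is the denominator of $2\mu$.

We claim that $v'$ has no zeros. Suppose that $v-v(x_0)$ vanishes to order
$l\ge2$. Then $x_0$ is a zero of $P$, whose order $d$ is read from
(\ref{Pv}). The limit $J_*$ follows from (\ref{JF}):
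\begin{center}
\begin{tabular}{l|c|l|c}
 & $d+2$ & limiting equation & recessive lines\\ \hline
$F(x_0)\ne0,\,4\kappa_0$ & $2l$ & $\vartheta=l/2$, \ $p=1/2$ & $2$\\
$F(x_0)=4\kappa_0\ne0$ & $3l$ & $\vartheta=l/2$, \ $p=1/3$ & $3$\\
$F(x_0)=0\ne\kappa_0$ & $nl$ & $\vartheta=\mu nl$, \ $p=2\mu$ & $n$\\
$F(x_0)=0=\kappa_0$ & $Nl$ & (\ref{W}) with $\zeta\propto z^{Nl/2}$ & $\le N$
\end{tabular}
\end{center}
In the first three rows the $m^2$ term of $\epsilon^2J$ tends to $cz^d$. The
$\kappa_1$ term is of order $\epsilon^{l}$, $\epsilon^{l/2}$ and
$\epsilon^{nl/2}$ respectively, and disappears. The remaining terms give
$\vartheta$, through $\frac12\{z^j,z\}=(1-j^2)/(4z^2)$. In the last row
$\kappa$ and $\mu$ have their original values, and $mF$ tends to a multiple
of $z^{Nl/2}$. Every row has fewer than $d+2$ recessive lines, contrary to
(\ref{count}). This proves the claim.

By (F2), $v'$ is a monomial. So $v$ is proportional to $y+\delta$, with
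$y=e^{\omega x}$ and $\omega>0$, and
\begin{equation}\label{R}
P=y^2R(y)\,,\qquad R=c_1(y+\delta)^{n-2}+c_2(y+\delta)^{2n-2}\,.
\end{equation}
Here $c_2\ne0$, and $c_1=0$ exactly when $\kappa_0=0$. If $\delta=0$, $P$ is
of type A. If $2\nu=\omega$, it is of type B (for $\kappa_0=0$, use the first
term of B with $N$ in place of $n$). It remains to consider $\delta\ne0$ and
$2\nu\ne\omega$.

\subsubsection{\it The first quantum correction}

By (\ref{JF}) and the chain rule for the Schwarzian,
$J=m^2P-\nu^2+mJ_1+J_0$, where
\[
J_1=\kappa_1\frac{F'^2}{F}\,,\qquad
J_0=\nu^2-\frac{\omega^2}4+\const\cdot\frac{F'^2}{F^2}\,.
\]
Solving (\ref{Delta}) order by order gives
$\Delta=\Delta_0+\Delta_1/m+\dots$, with
\[
\Delta_0=-\frac{J_1}{2S}\,,\qquad
\Delta_1=-\frac{J_0}{2S}-\frac{J_1^2}{8S^3}
-\frac12\left(\frac{\Delta_0}{S}\right)'.
\]
Factor out the leading term of $\xi$ and expand the logarithm of the rest.
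This shows that $\Delta_1$ has a primitive in $\Kb$. Now
$S=F'(1/4-\kappa_0/F)^{1/2}$. The terms $F'^2/(F^2S)$ and $J_1^2/S^3$ are
therefore multiples of $F'F^{-2}(1/4-\kappa_0/F)^{-j/2}$, with $j=1,3$, and
have primitives in $\Kb$ too. Since $\nu^2\ne\omega^2/4$, we conclude that
\[
X=\int\frac{dy}{y^2\sqrt R}=\omega\int\frac{dx}{\sqrt P}
\]
lies in $\Kb$. By the Kolchin--Ostrowski theorem (Kolchin 1968), a primitive
which is algebraic over an extension by independent exponentials already lies
in the base field. So $X$ is rational in $y$ and $\sqrt R$.

If $c_1=0$, then $R=c_2(y+\delta)^{N-2}$, and $dX$ has a nonzero residue at
$y=0$. This is impossible, so $c_1\ne0$ and $R$ is not a square. Choose $X$
odd in $\sqrt R$. Then $\Pi=y\sqrt R\,X$ is rational in $y$. Local
integration shows that $\Pi$ is finite at $y=0$, vanishes at every nonzero
root of $R$, and is $O(y^n)$ at infinity. It is thus a nonzero polynomial of
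degree at most $n$.

If $n\ge3$, $R$ has $n+1$ distinct roots. One of them must then be $0$, and
\[
\Pi\propto\frac{(y+\delta)\left[c_1+c_2(y+\delta)^n\right]}{y}\,,\qquad
X\propto1+\frac{2\delta}{y}+O(y^{-2})\,.
\]
If $n=2$ and $R(0)\ne0$, then $\Pi\propto R$ and
$X\propto1+\delta/y+O(y^{-2})$. Both expansions contradict
$dX/dy=O(y^{-3})$. Therefore $n=2$, $N=4$ and $R(0)=0$. Renaming the
constants, we have
\[
P=c_1y^3+c_2y^4\,,\qquad c_1c_2\ne0\,.
\]

\subsubsection{\it The monodromy at $y=0$}

We return to the given numerical mass. The translation
$x\to x+2\pi i/\omega$ increases $\arg Z$ by $4\pi$. Since $N=4$, it fixes
all the lines $\C\phi_q$. Three of them are distinct, so it acts as a scalar.
Hence the exponents $\pm\nu/\omega$ at $y=0$ differ by an integer $s$, and
the solutions contain no logarithm. In particular $s\ge1$.

For $\phi=y^{-s/2}\sum e_jy^j$ with $e_0=1$, the Frobenius recurrence is
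\[
j(s-j)\,e_j=(m/\omega)^2\left(c_1e_{j-3}+c_2e_{j-4}\right).
\]
The factor $j(s-j)$ is positive for $0<j<s$. At $j=s$ the right--hand side
therefore equals
\[
\sum_{3i+4i'=s}t_{ii'}\,c_1^{\,i}c_2^{\,i'}\,(m/\omega)^{2(i+i')}\,,
\]
with $i,i'\ge0$ and positive rational $t_{ii'}$. It must vanish. Different
terms carry different powers of $m$, and $m\notin C_0$, so the sum must be
empty. The only positive integers not of the form $3i+4i'$ are $1$, $2$ and
$5$. As $s\ne1$, $P$ is of type C. This proves that (b) implies (c).

\subsection{Special cases}

We now solve the three families, which completes the proof of Theorem 1.
Then we prove Theorem 2.

\subsubsection{\it The Whittaker cases}

For type A with $c_2\ne0$, the solutions are $\phi=y^{-1/2}w(\zeta)$, where
\[
\zeta=\frac{2im\sqrt{c_2}}{\omega}\,y\,,\qquad
\kappa=\frac{mc_1}{2i\omega\sqrt{c_2}}\,,\qquad
\mu^2=\frac{\nu^2-m^2c_0}{\omega^2}\,.
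\]
If $c_2=0\ne c_1$ we halve $\omega$, and a constant $P$ is elementary. All
the explicit solutions of CFL belong to this type.

For type B, $\chi=y^{1/2}\phi$ satisfies $\chi_{yy}+(m/\omega)^2R\chi=0$,
with $R$ as in (\ref{R}). This is Eq.~(\ref{CSE}) of type A, with $y+\delta$
in the role of the scale factor.

\subsubsection{\it The exceptional cases}

For type C we may assume $c_1c_2\ne0$. Put
\[
\sigma^4=-\frac{m^2c_2}{\omega^2}\,,\quad
\theta=\frac{\sigma c_1}{2c_2}\,,\quad z=\sigma y+\theta\,,\quad
\phi=y^{-s/2}e^{-z^2/2}U(z)\,.
\]
With $2\eta=\theta^2+s-2$, and primes now denoting $d/dz$, Eq.~(\ref{L})
becomes
\begin{equation}\label{U}
(z-\theta)\left(U''-2zU'+2\eta U\right)=(s-1)\left(U'-\theta U\right).
\end{equation}
We use the Hermite expansion of Ishkhanyan \& Ishkhanyan (2016). Let
$H''-2zH'+2\eta H=0$, so that
$2zH^{(j)}=H^{(j+1)}+2(\eta-j+1)H^{(j-1)}$ for $j\ge1$. Then
$U=\sum_{j=0}^{s-1}d_jH^{(j)}$ solves (\ref{U}) provided that
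\[
(j-s)d_{j-1}+\theta(s-1-2j)d_j+2(j+1)(\eta-j)d_{j+1}=0\,,\qquad 0\le j<s\,,
\]
with $d_{-1}=d_s=0$. These relations hold identically in $\theta$ for
\begin{align}
s=2:\quad&U=H'-\theta H\,,\label{s2}\\
s=5:\quad&U=H''''-4\theta H'''+(\theta^2-1)
\left[6H''-4\theta H'+(\theta^2+3)H\right].\label{s5}
\end{align}
If $H$ grows like $e^{z^2}$ up to a power, it solves no equation with
constant coefficients, so $U\ne0$. Theorem 1 is proved.

In other variables, (\ref{s2}) is the solution of Ishkhanyan (2015), and
(\ref{s5}) that of Ishkhanyan {\it et al.} (2017). In the latter work a
centrifugal barrier has to be tuned. The cosmological version needs no tuning
of the densities. For example, every flat universe with $\Lambda=0$ and two
fluids of indices $16/15$ and $17/15$ has $\psi=e^{-z^2/2}U$, with
$z=\sigma a^{1/5}+\theta$ and $U$ given by (\ref{s5}).

\subsubsection{\it The case of a positive cosmological constant}

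Under the hypotheses of Theorem 2, $\lambda=4$ and all other exponents lie in
$[-2,2]$. Hence $g$ is an imaginary multiple of $e^{2x}$, and $g_0$ is
imaginary. By (\ref{LG}), every solution is $O(e^{-x})$ as $x\to+\infty$ on
the real axis.

Consider next $x\to-\infty$. If $P$ has a negative exponent, then
$P\to+\infty$ and all solutions tend to zero. If it has none, then
$m^2P-1/4$ tends exponentially fast to a limit $\ge-1/4$, and all solutions
are $O(|x|e^{|x|/2})$. In either case a sum $D$ of products of two solutions
obeys
\begin{equation}\label{D}
D=O(e^{-2x})\quad(x\to+\infty)\,,\qquad D=O(x^2e^{-x})\quad(x\to-\infty)\,.
\end{equation}
An exponential sum with these bounds is zero, since its exponents would be
both $\le-2$ and $\ge-1$. (Products of solutions are a standard tool of
complex oscillation theory; see Bank \& Laine 1982.) Suppose now that the
equation is solvable. There are three possibilities.

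\medskip
{\it Case (i) of Lemma 1.} Let $r=\phi'/\phi\in\Kb$. By (F1), $\phi$ has no
large real zeros, whereas the real solutions oscillate. So $\phi$ and
$\phi^*(x)=\overline{\phi(\bar x)}$ are independent. Their product is their
Wronskian divided by $r^*-r$. It is entire and algebraic over $K$, hence a
nonzero exponential sum. This contradicts (\ref{D}).

\medskip
{\it Case (ii), with all $\gamma_j\le4/3$.} Lemma 2 gives $F=g$. Indeed, in
its case (2) the sum $u-g^{2/N}$ tends to zero on the right and is bounded on
the left, so it vanishes. Thus $J$ has period $i\pi$. It follows that
Eq.~(\ref{L}) is equivalent to the equation with $\tilde P(x)=P(x+i\pi)$.

The terms with exponents $4$, $2$ and $0$ are the same in $P$ and $\tilde P$.
The solutions of the second equation therefore obey the same bounds. The
matrix of the equivalence is a quotient of two Wronskian matrices, so it is
entire. Its upper right entry is a sum of products $\tilde\phi\phi$, and
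vanishes by (F2) and (\ref{D}). The equivalence is then multiplication by a
function, which is constant because the Wronskians are constant. So
$\tilde P=P$. All exponents are then even integers, contrary to the
hypothesis.

\medskip
{\it Case (ii), with some $\gamma_j>4/3$.} Let $-\lambda_-$ be the least
exponent of $P$, so that $0<\lambda_-\le2$. Since $F$ is unbounded at both
ends, case (2) of Lemma 2 holds. The largest and smallest exponents of $u$
are $4/N$ and $-\lambda_-/N$. Let $\omega'$ be its second largest exponent.
The relation $u^{N/2}=g+O(1)$ requires $2+\omega'-4/N\le0$. Hence
\[
-\lambda_-/N\le\omega'\le4/N-2\,,\qquad\mbox{so that}\qquad
2N-4\le\lambda_-\le2\,.
\]
This leaves only $N=3$.

The Whittaker equation with $(\kappa,\mu)=(0,1/3)$ also has period three.
Identify its solution space with that of our Whittaker equation by matching
$\ell_0,\ell_1,\ell_2$, and hence all the $\ell_q$. The quotient of the
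corresponding Wronskian matrices is finitely valued, since the cubes of both
monodromies are $\pm1$. It has power growth at $\zeta=0$. It also has power
growth at infinity: for $q\pi\le\arg\zeta\le(q+1)\pi$ the exponentials cancel
in the bases $w_q,w_{q+1}$. The quotient is therefore algebraic in $\zeta$,
and we may assume $(\kappa,\mu)=(0,1/3)$.

This is Airy's equation in the variable $h=f^{2/3}=m^{2/3}u$, and (\ref{T})
takes the form
\[
\phi=\alpha{\cal A}(h)+\beta{\cal A}'(h)\,,\qquad
{\cal A}''=\tfrac9{16}h{\cal A}\,,
\]
with new $\alpha,\beta\in\Kb$. By Cramer's rule, $\beta$ is a sum of products
$\phi\,{\cal A}(h)$. It is entire, hence an exponential sum. On the real axis
$g$ and $g_-$ are imaginary, so $\re f$ is bounded at both ends, and so is
${\cal A}(h)$. Since $\phi\to0$ at both ends, $\beta=0$. The Wronskian now
gives $\alpha^2h'=\const\ne0$, and $\alpha$ is entire by Cramer's rule. But
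$h'$ has at least two terms, so it has a zero by (F2). This contradiction
proves Theorem 2.

\section{Discussion and Conclusions}

Theorem 1 completes the search for exact eigensolutions begun by CFL. Their
equation has one standard fluid, $1\le\gamma\le2$, together with curvature
and $\Lambda$. By the Corollary, it is solvable for every mass in exactly
three situations: $k=\Lambda=0$ with any $\gamma$; radiation with any $k$ and
$\Lambda$; dust with $\Lambda=0$.

For dust and $\Lambda>0$, with or without radiation and curvature, Theorem 2
says more. No choice of the mass, the densities or the real energy reduces the
Heun functions to Bessel or other hypergeometric functions, and the Heun
series never terminates. The oscillations themselves remain. By (\ref{LG}),
the real eigensolutions behave for large $a$ like multiples of
\[
Q^{-1/4}\left[\cos\left(m\int\!\sqrt Q\,da+\const\right)+o(1)\right].
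\]
A Bessel description of this model can thus only be an approximation. We have
not addressed whether these oscillations fit the galaxy counts.

The exceptional masses in Theorem 1 do occur, and the sign of $\Lambda$ in
Theorem 2 is essential. For example, $\psi=a(1-a)e^{-a^2/2}$ solves
Eq.~(\ref{CSE}) with $m^2=5$ and $Q=2/(5a)+1-a^2/5$. This is an open dust
universe with $\Lambda<0$. Outside the range of Theorem 2 we have shown only
that such masses lie in $C_0$. Our definition also leaves out special
functions whose arguments are not algebraic in $a$ and the densities.

Finally, since $\nu$ is arbitrary, Theorem 1 reaches beyond Rosen's
quantization. The minisuperspace Wheeler--DeWitt equation with ordering
parameter $p$ reads $\psi_{aa}+(p/a)\psi_a+m^2a^2Q\psi=0$, where $m$ is now
proportional to the comoving volume. The substitution
$\psi=a^{(1-p)/2}\phi$ gives Eq.~(\ref{L}) with $\lambda_j=6-3\gamma_j$ and
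$\nu=|1-p|/2$. The same three families therefore classify its solvable
models, for every real $p$.

\begin{center}
{\bf References}
\end{center}

\noindent
Acosta--Hum\'anez P.B., D. Bl\'azquez--Sanz and H. Venegas--G\'omez,
arXiv:2012.11795 (2020).\\
Bank S.B. and I. Laine, {\it Trans. Amer. Math. Soc.} {\bf 273} (1982) 351.\\
Broadhurst T.J. {\it et al.}, {\it Nature} {\bf 343} (1990) 726.\\
Capozziello S., A. Feoli and G. Lambiase, arXiv:gr-qc/9808010 (1998).\\
Chiang Y.--M. and G.--F. Yu, arXiv:1610.09757 (2016).\\
Combot T., arXiv:1609.04348 (2016).\\
Debeerst R., M. van Hoeij and W. Koepf, {\it Proc. ISSAC} (2008) 39.\\
Derezi\'nski J. and M. Wrochna, arXiv:1009.0541 (2010).\\
Duval A. and M. Loday--Richaud, {\it Appl. Algebra Engrg. Comm. Comput.}
{\bf 3} (1992) 211.\\
Gouba L., arXiv:2104.05524 (2021).\\
Ishkhanyan A.M., {\it EPL} {\bf 112} (2015) 10006.\\
Ishkhanyan T.A. and A.M. Ishkhanyan, arXiv:1608.02245 (2016).\\
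Ishkhanyan T.A., V.P. Krainov and A.M. Ishkhanyan, arXiv:1709.01164 (2017).\\
Kolchin E.R., {\it Amer. J. Math.} {\bf 90} (1968) 1151.\\
Olver F.W.J., {\it Asymptotics and Special Functions}, Academic Press (1974)
New York.\\
van der Put M. and M.F. Singer, {\it Galois Theory of Linear Differential
Equations}, Springer (2003) Berlin.\\
Ritt J.F., {\it Trans. Amer. Math. Soc.} {\bf 31} (1929a) 654.\\
Ritt J.F., {\it Trans. Amer. Math. Soc.} {\bf 31} (1929b) 680.\\
Rosen N., {\it Int. J. Theor. Phys.} {\bf 32} (1993) 1435.\\
Sibuya Y., {\it Global Theory of a Second Order Linear Ordinary Differential
Equation with a Polynomial Coefficient}, North--Holland (1975) Amsterdam.\\
Singer M.F., {\it Amer. J. Math.} {\bf 107} (1985) 663.\\
Vieira H.S. and V.B. Bezerra, {\it J. Math. Phys.} {\bf 56} (2015) 092501.\\
Vieira H.S., V.B. Bezerra, C.R. Muniz and M.S. Cunha, arXiv:1808.00032
(2018).\\
Watson G.N., {\it A Treatise on the Theory of Bessel Functions}, Cambridge
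Univ. Press (1944) Cambridge.

\end{document}
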